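\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\ck}{\mathbb{C}_K}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\os}{\mathcal{O}_{\mathbb{S}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
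\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{Sen's theory for arbitrary $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohkubo compared continuous Galois cohomology with Lie algebra cohomology along the Kummer--cyclotomic tower of a complete discrete valuation field whose residue field has a finite $p$-basis. We prove such a comparison, together with decompletion and the vanishing of higher locally analytic vectors, for every $p$-adic Lie extension of every complete valued field over $\qp$. The valuation need not be discrete, the residue field is arbitrary, and the tower need not be perfectoid. The proof rests on Ax's lemma and on a transcendental base change which alters the ramification of the tower by a bounded amount.
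\end{abstract}

\maketitle

\section*{Introduction}
Fix a prime $p$. By a \emph{$p$-adic field} we mean any extension of $\qp$ which is complete for a real valuation extending the $p$-adic one. Let $K$ be a $p$-adic field and $\ck$ the completion of an algebraic closure $\overline K$. Let $L/K$ be a Galois extension whose group $\Gamma$ is a $p$-adic Lie group, and put $\g=\mathrm{Lie}(\Gamma)$.

Suppose first that $K$ is discretely valued, that its residue field has a finite $p$-basis lifted by $t_1,\dotsc,t_h$, and that $L=K_\infty=K(\mu_{p^\infty},t_1^{p^{-\infty}},\dotsc,t_h^{p^{-\infty}})$. Extending \cite{Sen2}, Brinon \cite{Bri} attached to a $\ck$-representation $V$ of $G_K$ a $K_\infty$-linear representation $D_{\mathrm{Sen}}(V)$ of $\g$. Ohkubo \cite{Ohk} then proved that
\begin{equation}\label{eq:ohk}
K_\infty\otimes_K\HH(G_K,V)\cong\HH(\g,D_{\mathrm{Sen}}(V)).
\end{equation}

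We remove the hypotheses on the field and on the tower. Following Berger and Colmez \cite{BC}, we use locally analytic vectors in place of $K$-finite vectors. Let $B=\hL^{\la}$ be the field of locally analytic vectors of the completion $\hL$. Let $\s\subset B\otimes_{\qp}\g$ consist of the elements which act on $B$ as the zero derivation; this is a Lie algebra over $B$. Let $\Rep_{\hL}\Gamma$ be the category of finite dimensional continuous semilinear representations of $\Gamma$ over $\hL$.

\begin{thm}[Main Theorem]\label{thm:Main}
Let $K$ be any $p$-adic field and $L/K$ any $p$-adic Lie extension.
\begin{enumerate}
\item For $W\in\Rep_{\hL}\Gamma$, the map $\hL\otimes_BW^{\la}\to W$ is an isomorphism, and the higher locally analytic vectors of $W$ vanish.
\item There is a canonical isomorphism of $\delta$-functors on $\Rep_{\hL}\Gamma$
\[
L\otimes_K\HH(\Gamma,-)\cong\HH(\g,(-)^{\la}).
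\]
\item It induces an isomorphism $B\otimes_K\HH(\Gamma,-)\cong\HH(\s,(-)^{\la})$. In particular, $\HH^q(\Gamma,W)$ is finite dimensional over $K$ and vanishes for $q>\dim_B\s$, and the Euler characteristic is zero if $\s\neq0$.
\end{enumerate}
\end{thm}

For $V\in\Rep_{\ck}G_K$, put $D_L(V)=(V^{G_L})^{\la}$. Part (ii) and inflation give a canonical map
\[
\iota_V:\HH(\g,D_L(V))\to L\otimes_K\HH(G_K,V).
\]
We can thus say exactly for which towers \eqref{eq:ohk} holds. Ohkubo's theorem is the case $L=K_\infty$ (Remark~\ref{rem:ohk}).

\begin{cor}\label{cor:Main}
The map $\iota_V$ is an isomorphism for all $V$ if and only if $\hL$ is perfectoid.
\end{cor}

The closest earlier results concern discretely valued fields with \emph{perfect} residue field. There, decompletion is due to Berger and Colmez \cite{BC}, and the vanishing and the comparisons are due to Porat \cite{Por} and to Gao, Porat and Poyeton \cite[\S2, \S7]{GPP}. For imperfect residue fields, the tower $K_\infty$ is studied further in \cite{Gao}. For non-discrete valuations, He \cite{He1,He2} gave a perfectoidness criterion and extended the calculations of Tate and Hyodo. Over smooth rigid spaces there is the geometric Sen theory of \cite{Pan,RC}. The decompletion theorem of \cite[\S5]{ALRS} assumes a strong form of the vanishing in (i), which is verified there for the cyclotomic and toric towers. One cannot replace $K$ by a ring in Theorem~\ref{thm:Main}: Qiu and Yu \cite{QY} show that decompletion fails for a perfectoid $\zp^2$-torsor over a disc. They also prove a ramification theorem at type~2 points of curves, which is related to Corollary~\ref{cor:zero}.

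In \S\S\ref{sec:Gen}--\ref{sec:Zp}, we show that assertion (i) is stable under three operations on $L/K$. In \S\ref{sec:Cal}, the main part of the paper, we construct a base change to a Gauss field in finitely many variables. These results are combined in \S\ref{sec:Pro}.

\section*{Notation and convention}
We write all norms as valuations $v$, with $v(p)=1$. For a bounded operator $A$, put $v(A)=\inf_{x\ne0}(v(Ax)-v(x))$. Put $K_0=\qp(\mu_{p^\infty})$, fix a generator $(\zeta_{p^n})_n$ of $\zp(1)$, and let $\chi$ be the cyclotomic character. If $K'\supset K$ is a $p$-adic field, $LK'$ is a compositum in $\overline{K'}$.

For a Lie extension $L/K$, put $d=\dim\Gamma$. Fix a $\Gamma$-stable lattice $\Lambda\subset\g$ with $[\Lambda,\Lambda]\subset p^2\Lambda$, and a basis $\xi_1,\dotsc,\xi_d$ of $\Lambda$. For large $n$, put $\Gamma_n=\exp(p^n\Lambda)$ and $L_n=L^{\Gamma_n}$. For $g\in\Gamma_n$, let $\ell_{n,j}(g)\in\zp$ be the $j$-th coordinate of $p^{-n}\log g$. By the Campbell--Hausdorff formula, the $\ell_{n,j}$ induce an isomorphism $\Gamma_n/\Gamma_{2n}\cong(\mathbb Z/p^n)^d$. Similar notation is used for other Lie groups. For a $\zp$-extension $M/K$, the layer of degree $p^n$ is $M_n$.

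Banach representations carry invariant valuations. Group cohomology is continuous cohomology; for an increasing union of Banach representations we take the direct limit. If $G/N\cong\zp$ is generated by $\gamma$, we have the usual exact sequence
\begin{equation}\label{eq:HS}
0\to\HH^{q-1}(N,X)/(\gamma-1)\to\HH^q(G,X)\to\HH^q(N,X)^{\gamma=1}\to0.
\end{equation}

We use the following known results, in which $F$ is a $p$-adic field.
\begin{itemize}
\item[(A)] (Ax's lemma, \cite{Ax}.) If $x\in\mathbb C_F$ and $v(gx-x)\ge a$ for all $g\in G_F$, then $v(x-y)\ge a-2$ for some $y\in F$. In particular, $\hL^H$ is the completion of $L^H$ for closed $H\subset\Gamma$.
\item[(B)] (\cite[Theorem~6.5.8(ii)]{GR}, \cite[\S3]{Bou}.) If $F\supset K_0$, the cotangent complex of $\OO_F/\OO_{K_0}$ is concentrated in degree $0$, and $\Omega_{\OO_F/\OO_{K_0}}$ is torsion free.
\item[(C)] (\cite[\S6.6]{GR}.) $F$ is perfectoid if and only if $\Omega_{\OO_{\overline F}/\OO_F}=0$. In this case $\Tr(\mathfrak m_E)=\mathfrak m_F$ for every finite extension $E/F$.
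\item[(D)] (Hahn--Banach, \cite[Chapters~3, 4]{Roo}.) Let $\lambda$ be a bounded linear map defined on a subspace of a seminormed $F$-space $P$. If its target is a spherically complete extension of $F$, it extends to $P$ with the same valuation. If its target is $F$ and $P$ has a dense subspace of countable dimension, it extends with valuation $\ge v(\lambda)-1$.
\end{itemize}

\section{General lemmas on locally analytic vectors}\label{sec:Gen}
Let $X$ be a Banach representation of a compact $p$-adic Lie group $G$. For a compact $p$-adic manifold $Z$, let $\CC(Z,X)=\varinjlim_nX\hot\CC_n(Z)$ be the space of locally analytic functions $Z\to X$. Here $\CC_n(Z)$ is the Banach space of functions with a given radius of analyticity; for $Z=G$, we take those which are analytic on each coset of $G_n$. Let $G$ act on $\CC(G,X)$ by $(gf)(h)=gf(g^{-1}h)$. The higher locally analytic vectors are
\[
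\RR^q_G(X)=\HH^q(G,\CC(G,X))=\varinjlim_n\HH^q(G_n,X\hot\CC^{\an}(G_n)),
\]
the second equality being Shapiro's lemma. We have $\RR^0_G(X)=X^{\la}$.

We recall some facts from \cite[\S2]{BC}. The space $X^{\la}$ is the union of the Banach spaces $X^{G_n\text{-}\an}$, on each of which $\mathrm{Lie}(G)$ acts by bounded operators. The valuation $v_{G_n}(x)$ increases with $n$ and equals $v(x)$ for large $n$. The field $B$ is the union of the Banach algebras $B_n=\hL^{\Gamma_n\text{-}\an}$. If $W\in\Rep_{\hL}\Gamma$ has a basis in $W^{\la}$, then this is a $B_n$-basis of $W^{\Gamma_n\text{-}\an}$ for large $n$. Since $L\subset B$, such a basis exists if and only if $W^{\la}$ is dense in $W$.

\begin{dfn}
We call $X$ \emph{good} if $X^{\la}$ is dense in $X$ and $\RR^q_G(X)=0$ for $q>0$. We call $L/K$ \emph{good} if every $W\in\Rep_{\hL}\Gamma$ is good. We put $s(L/K)=\dim_B\s$.
\end{dfn}

Thus Theorem~\ref{thm:Main}(i) says that every Lie extension is good. Neither goodness nor $s(L/K)$ changes when $K$ is replaced by a finite extension inside $L$. Indeed, a representation of an open subgroup is a direct summand of the restriction of its induction.

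\begin{lem}\label{lem:ind}
Let $H\subset G$ be a closed subgroup and $X$ a good representation of $H$.
\begin{enumerate}
\item $\HH^q(H,\CC(H\times Z,X))=0$ for $q>0$ and every compact $p$-adic manifold $Z$.
\item The continuous induction $\Ind_H^GX$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix $n$. For $n'\ge n$, consider the Banach space of pairs $(x,y)$, where $x$ is a $q$-cocycle with values in $X\hot\CC_n(H)$ and $y$ is a primitive of $x$ with values in $X\hot\CC_{n'}(H)$. Every $x$ occurs for some $n'$. By Baire's theorem and the open mapping theorem, $(x,y)\mapsto x$ is surjective and open for some $n'$. Now expand a cocycle in an orthonormal basis of $\CC_n(Z)$ and choose primitives coefficientwise.

(ii) Write $G\cong H\times Z$ as a left $H$-manifold. By Shapiro's lemma, $\RR^q_G(\Ind X)=\HH^q(H,\CC(G,X))$, which vanishes by (i). The functions $(h,z)\mapsto h\varphi(z)$, with $\varphi:Z\to X^{\la}$ locally constant, are locally analytic and dense in $\Ind X$.
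\end{proof}

For $x\in B$, define $dx\in\Hom_{\qp}(\g,\hL)$ by $dx(\xi)=\xi x$. These forms span an $\hL$-space of dimension $e=d-s(L/K)$. We call $x_1,\dotsc,x_e\in B$ \emph{coordinates} if their differentials are linearly independent. We then choose $D_1,\dotsc,D_e\in B\otimes\g$ with $D_ix_j=\delta_{ij}$. The commutators $[D_i,D_j]$ kill the coordinates, so they lie in $\s$. The next lemma is the Taylor expansion argument of \cite{BC}.

\begin{lem}\label{lem:tay}
\begin{enumerate}
\item Let $x\in B$ and $D\in B\otimes\g$ satisfy $Dx=1$. Let $E$ be a finite dimensional $B$-space with an additive operator $D$ satisfying the Leibniz rule, and let $w\in E$. If $t=x-a$ with $a\in L$ close enough to $x$, then
\[
I(w)=\sum_{k\ge0}\frac{(-1)^kt^{k+1}}{(k+1)!}D^kw,\qquad \pi(w)=\sum_{k\ge0}\frac{(-t)^k}{k!}D^kw
\]
converge in $E$, and $DI(w)=w$, $D\pi(w)=0$. As $a\to x$, we have $\pi(w)\to w$ in $\hL\otimes_BE$. If $E=B$, we also have $d\pi(w)\to dw-(Dw)dx$.
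\item Let $x_1,\dotsc,x_e$ be coordinates and let $n$ be large. There are $n'\ge n$, $k\ge0$ and $a_i\in L_{n'}$ such that, with $y_i=p^{-k}(x_i-a_i)$, the inclusion $B_n\to B_{n'}$ factors through continuous injections
\[
B_n\to L_{n'}\langle y_1,\dotsc,y_e\rangle\to B_{n'},
\]
where the middle term is a Tate algebra.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose a basis of $E$, and $n$ such that $x$, $D$ and $w$ are defined over $B_n$. On the $B_n$-span of the basis we have $v(D)\ge-b$ for some integer $b\ge0$. Suppose $v(t)\ge b+2$, and choose $n'\ge n$ with $v_{\Gamma_{n'}}(t)=v(t)$. Over $B_{n'}$, the $k$-th term of either series has valuation at least $k(v(t)-b-1)$, up to a constant. All the assertions follow by termwise computation.

(ii) Let $v(D_i)\ge-b$ on $B_n$ and $k=b+2$. Choose $a_i$ and $n'$ so that $t_i=x_i-a_i$ satisfies $v_{\Gamma_{n'}}(t_i)\ge k$. For $f\in B_n$ and a multi-index $\alpha$, put
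\[
f_\alpha=\frac1{\alpha!}\sum_\beta\frac{(-t)^\beta}{\beta!}D^{\alpha+\beta}f\in B_{n'}.
\]
This element is killed by the $D_i$, hence by $\g$, so it lies in $L_{n'}$. Moreover $v(p^{k|\alpha|}f_\alpha)\ge v_{\Gamma_n}(f)+|\alpha|$ and $f=\sum f_\alpha t^\alpha$. This gives the factorization. If a power series maps to $0$ in $B_{n'}$, then applying the $D_i$ shows that all its derivatives vanish at the point $y\in\OO_{\hL}^e$. Hence it is zero.
\end{proof}

\section{Depth of ramification}\label{sec:Dep}
\begin{dfn}[{cf. \cite{Hyo2}}]
The \emph{depth} of a finite extension $E/F$ of $p$-adic fields is the operator valuation $\dep(E/F)=v(\Tr_{E/F})$. An algebraic extension has \emph{bounded depth} if the depths of its finite subextensions are bounded. A $\zp$-extension $M/K$ is a \emph{Tate extension} if $n-\dep(M_n/K)$ is bounded, that is, if its normalized trace is bounded.
\end{dfn}

\begin{lem}\label{lem:dep}
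\begin{enumerate}
\item We have $0\le\dep(E/F)\le v([E:F])$, and the depth is additive in towers.
\item If $E/F$ is Galois and $F'\supset F$ is a $p$-adic field, then $\dep(EF'/F')\le\dep(E/F)$.
\item If $E/F$ is cyclic of degree $p$ with generator $\sigma$, then
\[
\min\{1,(p-1)v(\sigma-1)\}\le\dep(E/F)\le(p-1)v(\sigma-1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) The bounds are clear. In a tower $E/E'/F$, take $x\in E$ which nearly attains $v(\Tr_{E/E'})$. After multiplying $x$ by an element of $E'$, its trace to $E'$ nearly attains $v(\Tr_{E'/F})$. This gives additivity.

(ii) The element $\Tr_{E/F}x$ is a sum of elements $\Tr_{EF'/F'}(gx)$.

(iii) The first inequality follows from $\Tr\equiv(\sigma-1)^{p-1}$ modulo $p\mathbb Z[\sigma]$. Let $x\in E\setminus F$ have minimal polynomial $P$. All $\sigma^jx-x$ with $0<j<p$ have the same valuation. Hence $x^{p-1}/P'(x)$, which has trace $1$, has valuation $-(p-1)v(\sigma x/x-1)$. This gives the second inequality.
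\end{proof}

\begin{lem}\label{lem:cob}
Let $E/F$ be cut out by a surjective character $\ell:G_F\to\mathbb Z/p^k$. Suppose that some $y\in\mathbb C_F$ satisfies $gy-y\equiv\ell(g)$ modulo $p^k\OO_{\mathbb C_F}$ for all $g$. Then $\dep(E/F)\le2$.
\end{lem}
\begin{proof}
By (A), there is $y'\in E$ with $v(y-y')\ge k-2$. If $\ell(\sigma)=1$, then $p^{-k}(1+y'-\sigma y')$ has trace $1$ and valuation $\ge-2$.
\end{proof}

\begin{cor}\label{cor:dich}
A $\zp$-extension $M/K$ is a Tate extension or has bounded depth.
\end{cor}
\begin{proof}
Let $\gamma$ be a generator. If $M/K$ is not a Tate extension, there are arbitrarily small $x\in M$ with normalized trace $1$. For such $x$ we have $1-x=(\gamma-1)y$ with $y\in M$. So Lemma~\ref{lem:cob} applies to every layer.
\end{proof}

\begin{lem}[{cf. \cite[\S3.2]{Tate}}]\label{lem:bdd}
Let $L/K$ be any Galois extension of bounded depth, with group $G$. Let $X$ be a semilinear Banach representation of $G$ over $\hL$. Then $\HH^q(G,X)=0$ for $q>0$, and the vectors with open stabilizer are dense in $X$. If $L/K$ is a Lie extension, then it is good and $s(L/K)=0$.
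\end{lem}
\begin{proof}
There is an integer $c$ such that $p^c\in\Tr(\OO_E)$ for all finite subextensions $E/F$ of $L/K$. Let $X^+$ be the unit ball and $G'\subset G$ an open subgroup. Traces kill the higher cohomology of semilinear modules over a finite group, so $p^c$ kills $\HH^q(G',X^+/p^{c+1})$ for $q>0$. By successive approximation, $p^c$ kills $\HH^q(G',X^+)$. This gives the vanishing. If $v(gx-x)\ge k\in\mathbb Z$ for $g\in G'$, the case $q=1$ gives a $G'$-invariant vector in $x+p^{k-c}X^+$. This gives the density.

In the Lie case, goodness follows by taking $X=W$ and $X=W\hot\CC_n(\Gamma)$. Next approximate $\ell_{n,j}$ in $\hL\hot\CC^{\an}(\Gamma_n)$ by a function $f_j$ with open stabilizer. Then $f_j(g)=gf_j(1)$ near $g=1$. So $f_1(1),\dotsc,f_d(1)$ lie in $B$ and have independent differentials.
\end{proof}

\begin{lem}\label{lem:ten}
Let $E/K$ be finite Galois, let $K'\supset K$ be a $p$-adic field, and put $\eta=\dep(E/K)-\dep(EK'/K')$.
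\begin{enumerate}
\item On $E\otimes_KK'$, the tensor and spectral valuations satisfy $v_{\mathrm{sp}}\ge v_\otimes\ge v_{\mathrm{sp}}-\eta$.
\item If $K'$ is the completion of an algebraic extension whose depths are bounded by $C$, then $\eta\le C$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The trace form gives an isomorphism $E\to\Hom_K(E,K)$. Since $v$ is multiplicative, it raises every valuation by exactly $\dep(E/K)$. Using almost orthogonal bases, we see that $\Hom_K(E,K)\otimes K'=\Hom_K(E,K')$ isometrically. Hence, for $a\in E\otimes K'$,
\[
v_\otimes(a)+\dep(E/K)=\inf_{x\in E^\times}\bigl(v(\Tr(ax))-v(x)\bigr)\ge v_{\mathrm{sp}}(a)+\dep(EK'/K').
\]
The other inequality is clear.

(ii) For a finite subextension $F$, we have $\dep(E/K)\le\dep(EF/K)\le\dep(EF/F)+C$. By density, $\inf_F\dep(EF/F)=\dep(EK'/K')$.
\end{proof}

\begin{prop}\label{prop:bc}
Let $L/K$ be a Lie extension and $K'\supset K$ a $p$-adic field. Put $L'=LK'$ and $\Gamma'=G_{L'/K'}\subset\Gamma$. Suppose that $\dep(L_n/K)-\dep(L_nK'/K')$ is bounded. Then $\hL\hot_KK'\cong\Ind_{\Gamma'}^\Gamma\widehat{L'}$. If $L'/K'$ is good, so is $L/K$.
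\end{prop}
\begin{proof}
By Galois theory, $x\otimes a\mapsto(g\mapsto g(x)a)$ identifies $L\otimes_KK'$ with the dense subspace of locally constant functions in $\Ind\widehat{L'}$. Lemma~\ref{lem:ten}(i) gives the first assertion.

Let $L'/K'$ be good and $W\in\Rep_{\hL}\Gamma$. Then $W\hot_KK'\cong\Ind(\widehat{L'}\otimes W)$ is good by Lemma~\ref{lem:ind}. So a cocycle with values in $\CC(\Gamma,W)$ acquires a primitive over $K'$, and a vector of $W$ is approximated by a locally analytic vector over $K'$. The primitive, or the orbit map of the approximating vector, involves only a closed $K$-subspace $P\subset K'$ with a dense subspace of countable dimension. We may assume $1\in P$. By (D), there is a retraction $P\to K$ of valuation $\ge-1$. Applying it, we see that $W$ is good.
\end{proof}

We now bound the depth in terms of $s(L/K)$. The use of the abelian quotients $\Gamma_n/\Gamma_{2n}$ goes back to Sen \cite{Sen1}.

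\begin{prop}\label{prop:upper}
Let $s=s(L/K)$. There is an integer $c\ge0$ such that $\dep(L_{2n-c}/L_n)\le sn+2d$ for large $n$.
\end{prop}
\begin{proof}
Let $x_1,\dotsc,x_e$ be coordinates. After reordering the $\xi_j$, there are $b_{ik}\in B$ with $\sum_kb_{ik}\xi_jx_k=\delta_{ij}$ for $i,j>s$. Write $O(p^m)$ for a term of valuation at least $m$ minus a constant independent of $n$. For $g\in\Gamma_n$, we have
\[
gx_k-x_k=p^n\sum_j\ell_{n,j}(g)\xi_jx_k+O(p^{2n}),\qquad gb_{ik}-b_{ik}=O(p^n).
\]
By (A), there are $x_{k,n}\in L_n$ with $x_k-x_{k,n}=O(p^n)$. Put $y_i=p^{-n}\sum_kb_{ik}(x_k-x_{k,n})$.

Let $F/L_n$ be the extension of degree $p^{sn}$ cut out by $\ell_{n,1},\dotsc,\ell_{n,s}$ modulo $p^n$. For $g\in G_F$ and $i>s$, we get $gy_i-y_i\equiv\ell_{n,i}(g)$ modulo $p^{n-c}$, with $c$ independent of $n$. By Lemma~\ref{lem:cob}, each of these characters modulo $p^{n-c}$ cuts out an extension of $F$ of depth $\le2$. The compositum of $F$ and these extensions contains $L_{2n-c}$. We conclude by Lemma~\ref{lem:dep}.
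\end{proof}

For discrete valuations, the following inequality is due to Hyodo \cite{Hyo2}.

\begin{lem}\label{lem:hyo}
Let $E_2/F$ be cyclic of degree $p^2$ with intermediate field $E_1$. Put $\delta_1=\dep(E_1/F)$ and $\delta_2=\dep(E_2/E_1)$. If $\delta_2<1/(p+1)$, then $\delta_2\ge(p-1+1/p)\delta_1\ge\frac32\delta_1$.
\end{lem}
\begin{proof}
We may assume $\delta_1>0$. Let $\sigma$ be a generator and $\tau=\sigma^p$. Take $\varepsilon>0$ with $t=\delta_2+\varepsilon<1/(p+1)$, and put $a=\delta_2/(p-1)+\varepsilon\le t$. Write $\equiv$ for congruence modulo the maximal ideal.

Choose $w\in E_2$ with $\Tr_{E_2/E_1}w=1$ and $v(w)\ge-t$, and put $y=(\tau-1)^{p-2}w$. By Lemma~\ref{lem:dep}(iii) and its proof, $v(y)\ge-a$ and $v(\tau y-y-1)\ge1-t$. Hence both $z=\sigma y-y$ and $z=y^p-y$ satisfy $v(\tau z-z)\ge1-pt$, and therefore $\Tr_{E_2/E_1}(wz)\equiv z$. We obtain $u,b\in E_1$ with $u\equiv\sigma y-y$ and $b\equiv y^p-y$.

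Now $\Tr_{E_1/F}u\equiv\tau y-y\equiv1$, so $v(u)\le-\delta_1<0$. Also $\sigma b-b\equiv(\sigma y-y)^p-(\sigma y-y)$, which has valuation $pv(u)$. Lemma~\ref{lem:dep}(iii) gives
\[
-p\delta_1\ge v(\sigma b-b)\ge-pa+\delta_1/(p-1).
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{cor}\label{cor:zero}
If $s(L/K)=0$, then $L/K$ has bounded depth, and hence is good.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:upper}, a cyclic subextension of $L_{2n-c}/L_n$ of degree $p^{n-c}$ has depth $\le2d$. One of its top $2d(p+1)+1$ steps of degree $p$ has depth $<1/(p+1)$. Applying Lemma~\ref{lem:hyo} repeatedly, we see that its bottom step has depth $O((2/3)^n)$. Since $L_{n+1}$ is a compositum of $d$ such bottom steps, $\sum_n\dep(L_{n+1}/L_n)$ converges.
\end{proof}

\section{Ascent and descent along $\zp$-extensions}\label{sec:Zp}
We begin with a version of the Tate--Sen method (cf. \cite{Tate,Sen2,Pan,Por}).

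\begin{lem}\label{lem:TS}
Let $M/K$ be a Tate extension with group $\Delta$. Let $X$ be a semilinear Banach representation over $\hM$ with an orthonormal basis $(e_i)$ such that $\inf_iv(ge_i-e_i)\to\infty$ as $g\to1$. Then $X$ is good.
\end{lem}
\begin{proof}
Let $\gamma_m$ generate $\Delta_m=G_{M/M_m}$. By additivity of the depth, the normalized traces $R_m:\hM\to M_m$ satisfy $v(R_m)\ge-C$ with $C$ independent of $m$. For $x\in\ker R_m$, (A) gives $a\in M_m$ with $v(x-a)\ge v(\gamma_mx-x)-2$. Since $x=(1-R_m)(x-a)$, we get $v(x)\ge v(\gamma_mx-x)-2-C$. Also $\gamma_m-1$ is bijective on $M\cap\ker R_m$. Hence it has a uniformly bounded inverse on $\ker R_m$.

Decompose $X=X_1\oplus X_2$ by applying $\hM=M_m\oplus\ker R_m$ to the coefficients. Then
\[
\gamma_m-1=\begin{pmatrix}a&b\\c&A\end{pmatrix},
\]
where $a,b,c\to0$ as $m\to\infty$, and $A$ has a uniformly bounded inverse for large $m$. By the contraction principle, the equation $h=A^{-1}(ha+hbh-c)$ has a solution $h:X_1\to X_2$, which tends to $0$ as $m\to\infty$. Its graph $X'$ is $\Delta_m$-stable. The operator $\gamma_m-1$ acts as $a+bh$ on $X'\cong X_1$, and as $A-hb$ on $X/X'\cong X_2$.

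For large $m$, the action on $X'$ is therefore analytic. So each $e_i$ is a limit of locally analytic vectors, and $X^{\la}$ is dense. The map $f\mapsto(g\mapsto g^{-1}f(g))$ turns the action on $\CC(\Delta_m,X')$ into translation. The difference operator is surjective on locally analytic functions, so $\RR^1_{\Delta_m}(X')=0$.

Finally, fix $n$. For large $m$, the operator $\gamma_m-1$ is small on $\CC^{\an}(\Delta_n)$, hence invertible on $(X/X')\hot\CC^{\an}(\Delta_n)$. Thus every class in $\HH^1(\Delta_m,X\hot\CC^{\an}(\Delta_n))$ comes from $X'$, and $\RR^1_\Delta(X)=0$. There is no cohomology in degree $\ge2$.
\end{proof}

\begin{prop}\label{prop:asc}
Let $L/K$ be a Lie extension containing a Tate extension $M/K$. If $L\hM/\hM$ is good, then $L/K$ is good and $s(L/K)\le s(L\hM/\hM)+1$.
\end{prop}
\begin{proof}
Write $\Gamma=N\rtimes\Delta$ with $N=G_{L/M}$ and $\Delta\cong\zp$, and take the $N_n$ normal in $\Gamma$. Let $W\in\Rep_{\hL}\Gamma$. The group $\Delta$ acts continuously on the Banach space $Y_n=W^{N_n\text{-}\an}=(W\hot\CC^{\an}(N_n))^{N_n}$.

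Choose a basis $(w_j)$ of $W$ consisting of $N$-locally analytic vectors, and apply Lemma~\ref{lem:tay}(ii) to $L\hM/\hM$. For large $n$, we get continuous injections
\[
Y_n\to X=\bigoplus_jF\langle y_1,\dotsc,y_e\rangle w_j\to Y_{n'},\qquad F=\hL^{N_{n'}}.
\]
As $g\to1$ in $\Delta$, the differences $gx_i-x_i$ and $gw_j-w_j$ tend to $0$ for $v_{N_n}$. Hence $gy_i-y_i\to0$ in $F\langle y\rangle$ and $gw_j-w_j\to0$ in $X$. It follows that an open subgroup $\Delta'\subset\Delta$ acts isometrically on $X$, and that $g(y^\alpha w_j)-y^\alpha w_j\to0$ uniformly in $\alpha$ and $j$. The field $F$ is the completion of the $\zp$-extension $L^{N_{n'}}/L^{N_{n'}\Delta'}$. Its $m$-th layer contains $M_m$, so it is a Tate extension by Lemma~\ref{lem:dep}(i). By Lemma~\ref{lem:TS}, $X$ is a good representation of $\Delta'$.

A $\Delta$-locally analytic vector of $Y_{n'}$ is $\Gamma$-locally analytic. Hence every vector of $Y_n$ is a limit in $Y_{n'}$ of $\Gamma$-locally analytic vectors, and $W^{\la}$ is dense. For $W=\hL$, close approximations of the $x_i$ in $Y_{n'}$ still have independent differentials along $\mathrm{Lie}(N)$. This gives the inequality for $s$.

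By Lemma~\ref{lem:ind}(i), $\HH^q(N,\CC(\Gamma,W))$ vanishes for $q>0$. For $q=0$ it is $\varinjlim\CC(\Delta,Y_n)$. So \eqref{eq:HS} gives $\RR^q_\Gamma(W)=\varinjlim\RR^q_\Delta(Y_n)$. This vanishes for $q>0$, because the transition maps factor through good representations.
\end{proof}

The proof of the next proposition follows \cite[\S3]{BC} and \cite[\S2]{GPP}.

\begin{prop}\label{prop:desc}
Let $L/K$ be a Lie extension and $M/K$ a $\zp$-extension not contained in $L$. Put $L'=LM$, and let $\nabla$ generate $\mathrm{Lie}(G_{L'/L})$.
\begin{enumerate}
\item If $\nabla$ kills $\widehat{L'}{}^{\la}$, then $s(L/K)=s(L'/K)-1$.
\item Otherwise $s(L/K)\le s(L'/K)$, and $L/K$ is good if $L'/K$ is good.
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $K$ by $L\cap M$, we may assume that $\Gamma'=G_{L'/K}$ equals $\Gamma\times\Delta$. Let $\gamma$ generate $\Delta$ and take $\nabla=\log\gamma$. For $W\in\Rep_{\hL}\Gamma$, put $W'=\widehat{L'}\otimes W$. A vector of $W'^{\la}$ killed by $\nabla$ is fixed by an open subgroup of $\Delta$. By Galois descent,
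\begin{equation}\label{eq:ker}
(W'^{\la})^{\nabla=0}=M\otimes_KW^{\la}.
\end{equation}
Taking $W=\hL$ proves (i).

For (ii), choose coordinates $x=x_1,\dotsc,x_{e'}$ for $L'/K$ with $\nabla x\ne0$. We apply Lemma~\ref{lem:tay}(i) to $D=(\nabla x)^{-1}\nabla$. For $a$ close to $x$, the elements $\pi(x_2),\dotsc,\pi(x_{e'})$ have independent differentials and lie in $M\otimes B$. Hence $s(L/K)\le d-(e'-1)=s(L'/K)$.

Assume that $L'/K$ is good. Applying $\pi$ to a basis of $W'^{\la}$ and using \eqref{eq:ker}, we see that $W^{\la}$ contains a basis of $W$. The operator $I$ shows that $\nabla$ is surjective on $W'^{\la}$. On each $W'^{\Gamma'_n\text{-}\an}$ and for large $m$, the operator $\gamma^{p^m}-1=\exp(p^m\nabla)-1$ is the product of $\nabla$ and an invertible operator. Hence $\gamma-1$ is surjective on $W'^{\la}$.

Right translation by $\gamma$ gives an exact sequence of $\Gamma'$-modules
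\[
0\to\CC(\Gamma,W')\to\CC(\Gamma',W')\xrightarrow{\gamma-1}\CC(\Gamma',W')\to0.
\]
It remains exact on cochains, since indefinite summation is a bounded map $\CC_n(\zp)\to\CC_{n+1}(\zp)$. Therefore $\HH^q(\Gamma',\CC(\Gamma,W'))=0$ for $q>0$.

The surjectivity of $\gamma-1$ for $W=\hL$ gives $z\in\widehat{L'}$ with $\gamma z=z+1$. By Lemma~\ref{lem:cob}, $\hL M/\hL$ has bounded depth. By Lemma~\ref{lem:bdd}, $\gamma-1$ is surjective on each Banach space of $\Gamma$-cochains with values in $W'\hot\CC_n(\Gamma)$. Its kernel consists of the cochains with values in $W\hot\CC_n(\Gamma)$. Hence $\RR^q_\Gamma(W)=\HH^q(\Gamma',\CC(\Gamma,W'))=0$ for $q>0$.
\end{proof}

\section{Calculation of the depth by derivations}\label{sec:Cal}
In this section, $K$ contains $K_0$. Fix an algebraically closed, spherically complete field $\Sp\supset\overline K$ with value group $\mathbb R$. Let $\TT$ be the $\Sp$-space of continuous derivations $K\to\Sp$. Each $\partial\in\TT$ kills $K_0$ and extends uniquely to $\overline K$. For $F/K$ finite, let $v_F(\partial)=\inf_{x\in F^\times}v(\partial x/x)$ be its operator valuation on $F$.

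Dually, we use the K\"ahler seminorm of \cite{Tem}. For $\omega\in\Omega_{F/\mathbb Q}$, let $v_F(\omega)$ be the supremum of $\min_iv(a_i)$ over all expressions $\omega=\sum a_i\,d\log x_i$. Continuous derivations of $F$ are then the bounded linear forms on $\Omega_{F/\mathbb Q}$, with the same valuations.

Equip $\mathcal A=\os[[T]][1/p]$ with the Gauss valuation, which is multiplicative. An \emph{arc} on $F$ with \emph{tangent} $\partial$ is a ring homomorphism $\phi:F\to\mathcal A$ with $\phi(x)\equiv x+\partial(x)T$ modulo $T^2$. The inequality $v(\phi(x))\le v(x)$, applied to $x^{\pm1}$, shows that $\phi$ is isometric. Hence $v_F(\partial)\ge0$, and the pullback $\phi^*(a\,dx)=\phi(a)\phi(x)'$ satisfies $v(\phi^*\omega)\ge v_F(\omega)$.

\begin{lem}\label{lem:arc}
\begin{enumerate}
\item Every $\partial$ with $v_F(\partial)\ge0$ is the tangent of an arc on $F$. For $0\ne a\in\os$, every $\OO_{K_0}$-derivation $\OO_F\to\os/a$ lifts to some $\partial\in\TT$ with $v_F(\partial)\ge0$.
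\item Let $\phi$ be an arc with tangent $\partial$, let $D:F\to F$ be a continuous derivation, and let $y\in T\mathcal A$ satisfy $v(y)+v_F(D)\ge2$. Then $x\mapsto\sum_k\phi(D^kx)y^k/k!$ is an arc with tangent $\partial+y'(0)D$. We say that it is obtained by \emph{moving $\phi$ by $y$ along $D$}.
\item If $u\in F^\times$ and the formal series $f=\log(\phi(u)/u)$ satisfies $v(f)\ge k+2$, then $\phi$ extends to an arc on $F(u^{1/p^k})$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) An extension $P$ of a torsion free $\os$-module by $\os$ splits: apply (D) to the gauge seminorm of $P$ on $P\otimes\Sp$. By (B), it follows that $\mathrm{Ext}^1_{\OO_F}(\mathbb L_{\OO_F/\OO_{K_0}},\os)=0$. So $x\mapsto x+\partial(x)T$ lifts successively to homomorphisms $\OO_F\to\os[T]/T^k$, and derivations into $\os/a$ lift to $\os$. Such a lift has $v_F\ge0$ because $v(K_0^\times)$ is dense in $\mathbb R$.

(ii) The series converges, and it is multiplicative by the Leibniz rule.

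(iii) By Hensel's lemma, $\phi$ extends to a homomorphism $F(u^{1/p^k})\to\Sp[[T]]$ lifting the inclusion. It sends $u^{1/p^k}$ to $u^{1/p^k}\exp(f/p^k)\in\mathcal A$.
\end{proof}

For a finite dimensional subspace $U\subset\TT$, put $U_F=\{\partial\in U\mid v_F(\partial)\ge0\}$. By our choice of $\Sp$, this is a free $\os$-lattice. The \emph{length} of $\bigoplus_i\os/a_i$ is $\sum_iv(a_i)$; it is additive in exact sequences. The next lemma is a form of the relation between differents and differentials in \cite[\S6.3]{GR}.

\begin{lem}\label{lem:jac}
Let $F/K$ be finite and $E/F$ a finite Galois $p$-extension. Then
\[
\dep(E/F)=\sup_U\mathrm{length}(U_F/U_E).
\]
If $[E:F]=p$, then every $U_F/U_E$ is cyclic.
\end{lem}
\begin{proof}
The length increases with $U$, so both sides are additive in towers. We may thus assume $[E:F]=p$. Put $\delta=\dep(E/F)$ and let $\varepsilon>0$. By Kummer theory, a generator $\sigma$ satisfies $v(\sigma-1)\le1/(p-1)$. So $\delta=(p-1)v(\sigma-1)$ by Lemma~\ref{lem:dep}(iii). Hence there is $x\in E\setminus F$, with minimal polynomial $P$, such that
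\[
\delta\le v(P'(x)/x^{p-1})<\delta+\varepsilon.
\]
Scaling by $K_0^\times$, we may assume $0\le v(x)<\varepsilon$.

Write $P(X)/(X-x)=\sum b_jX^j$. If $z=\sum_{j<p}a_jx^j$ with $a_j\in F$, then $a_j=\Tr(zb_j/P'(x))$. Since $v(b_j)\ge(p-1-j)v(x)$, we get
\begin{equation}\label{eq:orth}
v(a_jx^j)\ge v(z)-\varepsilon.
\end{equation}
Therefore $v_E(\partial)\ge\min\{v_F(\partial),v(\partial x/x)\}-\varepsilon$. Differentiating $P(x)=0$ gives $v(\partial x/x)\ge v_F(\partial)-\delta-\varepsilon$. So $v_F-v_E\le\delta+2\varepsilon$ on $U$, and $v_F-v_E\le\varepsilon$ on the subspace $\partial x=0$, which has codimension $\le1$. Letting $\varepsilon\to0$, we see that $U_F/U_E$ is cyclic of length $\le\delta$.

For the reverse inequality, assume $3\varepsilon<\delta$. Define an $F$-linear map $D:E\to E$ by $D(x^j)=jx^j$ for $0\le j<p$. Then $v(D)\ge-\varepsilon$. Let $z_i=f_i(x)\in\OO_E$ with $\deg f_i<p$, and let $Q$ be the quotient of $f_1f_2$ by $P$. We have
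\[
D(z_1z_2)-z_1Dz_2-z_2Dz_1=-xQ(x)P'(x).
\]
By \eqref{eq:orth}, $v(Q(x))\ge-2\varepsilon-pv(x)$, so the right side has valuation $\ge\delta-2\varepsilon$. Take $\lambda,a\in\Sp$ with $v(\lambda)=\varepsilon$ and $v(a)=\delta-\varepsilon$. Then $\lambda D$ induces an $\OO_F$-derivation $\OO_E\to\os/a$. A lift $\partial$ as in Lemma~\ref{lem:arc}(i) satisfies $v_F(\partial)\ge\delta-\varepsilon$ and $v(\partial x/x)=\varepsilon$. Thus $v_F(\partial)-v_E(\partial)\ge\delta-2\varepsilon$.
\end{proof}

\emph{For the rest of this section, assume that $K$ has a countable dense subset.} Then both parts of (D) apply to $\Omega_{F/\mathbb Q}$.

\begin{lem}\label{lem:kum}
If $E=F(u^{1/p^k})$ with $u\in F^\times$, then $v_E(\partial)\ge\min\{v_F(\partial),v(\partial u/u)-k\}-3$.
\end{lem}
\begin{proof}
We may assume that the minimum is $0$. Take an arc with tangent $\partial$ and substitute $p^3T$ for $T$; call the result $\phi$. Put $b=v_F(d\log u)$ and $f=\log(\phi(u)/u)$. Before the substitution, the derivative of this series has valuation $\ge b$. Since $v(p^{3j}/j)\ge3$, we get $v(f)\ge b+3$.

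If $b<k$, use (D) to choose $D:F\to F$ with $Du=u$ and $v_F(D)\ge-b-1$. Move $\phi$ by $f'(0)T-f$ along $D$. This preserves the tangent and replaces $f$ by $f'(0)T=p^3(\partial u/u)T$. So in either case we may assume $v(f)\ge k+3$. Then $\phi$ extends to $E$, and $v_E(p^3\partial)\ge0$.
\end{proof}

\begin{construction}\label{con:theta}
Let $L/K$ be a Lie extension, and write $v_n=v_{L_n}$. We construct a map $\theta:\TT\to\Sp^d$, which plays the role of the geometric Sen operator of \cite{Pan,RC}. Put $c=3d+2$ and consider only $n\ge2c$.

Choose $u_{n,j}\in L_n^\times$ whose $p^n$-th root has Kummer character $g\mapsto\zeta_{p^n}^{\ell_{n,j}(g)}$. Put
\[
\theta_n(\partial)=p^n(\partial u_{n,j}/u_{n,j})_{1\le j\le d},\qquad\text{so that }v(\theta_n\partial)\ge n+v_n(\partial).
\]
Let $n\le m\le2n$. Then $L_m$ is generated over $L_n$ by the $p^{m-n}$-th roots of the $u_{n,j}$. Lemma~\ref{lem:kum} gives
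\begin{equation}\label{eq:coarse}
v_m(\partial)\ge\min\{v_n(\partial),v(\theta_n\partial)-m\}-3d\ge v_n(\partial)-(m-n)-3d.
\end{equation}
Comparing Kummer characters, we see that $u_{m,j}$ is a $p^{m-n}$-th root of $u_{n,j}$ times a $p^{2n-m}$-th power in $L_m^\times$. Hence $v(\theta_m\partial-\theta_n\partial)\ge2n+v_m(\partial)$.

Applying \eqref{eq:coarse} along $n,2n,4n,\dotsc$, we obtain, for all $m\ge n$,
\begin{equation}\label{eq:grow}
2m+v_m(\partial)\ge2n+v_n(\partial)+(m-n)/2-3d.
\end{equation}
Summing the differences $\theta_{i+1}-\theta_i$, we conclude that $\theta=\theta_\infty=\lim\theta_n$ exists, and that
\begin{equation}\label{eq:cauchy}
v(\theta_m\partial-\theta_n\partial)\ge2n+v_n(\partial)-c\qquad(n\le m\le\infty).
\end{equation}
In particular $v(\theta\partial)\ge n+v_n(\partial)$.

For fixed $\partial$, the sequence $h_n=n+v_n(\partial)$ is bounded below. Indeed, for $n=\lceil m/2\rceil$ and large $m$, \eqref{eq:coarse} and \eqref{eq:cauchy} give
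\[
h_m\ge\min\{h_n+m-n,\,v(\theta\partial)\}-2c\ge\min\{h_n,\,v(\theta\partial)-2c\}.
\]

Let $r=r(L/K)$ be the rank of $\theta$. Reorder the $\xi_j$ so that projection to the first $r$ coordinates is bijective on $\theta(\TT)$. Write $\theta',\theta'_n:\TT\to\Sp^r$ for the projections of $\theta,\theta_n$. Fix $\partial_1,\dotsc,\partial_r\in\TT$ which $\theta'$ maps to the standard basis.
\end{construction}

\begin{lem}\label{lem:dual}
There is an integer $C\ge0$ such that the following hold for large $m$, with $\omega_j=d\log u_{m,j}$.
\begin{enumerate}
\item There are derivations $D_1,\dotsc,D_r:L_m\to L_m$ with $v_m(D_i)\ge-C$ and $\omega_j(D_i)=\delta_{ij}$ for $i,j\le r$.
\item Every $\omega_j$ is congruent modulo $\sum_{i\le r}L_m\omega_i$ to a form of valuation $\ge m-C$.
\end{enumerate}
\end{lem}
\begin{proof}
All implied constants are independent of $m$.

(i) We have $v_m(p^m\partial_i)\ge-O(1)$. By \eqref{eq:cauchy}, the matrix $(\omega_j(p^m\partial_i))_{i,j\le r}$ tends to the identity. Hence $v_m(\sum_{j\le r}a_j\omega_j)\le\min v(a_j)+O(1)$. Extend the coordinate forms on this span by (D).

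(ii) Suppose $v_m(\partial)\ge0$ and $\theta'_m\partial=0$. By \eqref{eq:cauchy}, $v(\theta'\partial)\ge2m-c$. So $\theta\partial$ and $\theta_m\partial$ have valuation $\ge2m-O(1)$, that is, $v(\omega_j(\partial))\ge m-O(1)$ for all $j$. The assertion follows from (D) with target $\Sp$.
\end{proof}

The next lemma is the key estimate. It replaces the constant error in \eqref{eq:coarse} by a summable one.

\begin{lem}\label{lem:key}
For large $n$ and all $\partial\in\ker\theta$, we have $v_{n+1}(\partial)\ge v_n(\partial)-2/n^2$.
\end{lem}
\begin{proof}
We may assume $v_n(\partial)=0$. Put $k=\lfloor n/3\rfloor$, $m=n-k$ and $u_j=u_{m,j}$, and let $\omega_j,D_i$ be as in Lemma~\ref{lem:dual}. Take $\lambda\in\Sp$ with $v(\lambda)=1/n^2$. Since $j/n^2-v(j)\ge-2\log_pn$ for $j\ge1$, where $\log_p$ is the real logarithm, we have
\begin{equation}\label{eq:int}
v(f(\lambda T))\ge v(f')-2\log_pn\qquad\text{for }f\in T\Sp[[T]].
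\end{equation}

Take an arc on $L_n$ with tangent $\partial$, substitute $\lambda T$ for $T$, and restrict it to $L_m$. Call the result $\phi$. Each $u_j$ is a $p^k$-th power in $L_n$. So by \eqref{eq:int}, $f_j=\log(\phi(u_j)/u_j)$ has valuation $\ge k-2\log_pn\ge C+2$. We may therefore move $\phi$ by $-f_i$ along $D_i$, successively for $i=1,\dotsc,r$. We obtain an arc $\psi$ on $L_m$ with $\psi(u_i)=u_i$ for $i\le r$. Its tangent is $\lambda\widetilde\partial$, where
\[
\widetilde\partial=\partial-\sum_{i\le r}\omega_i(\partial)D_i.
\]

As $\psi^*\omega_i=0$ for $i\le r$, Lemma~\ref{lem:dual}(ii) gives $v(\psi^*\omega_j)\ge m-C$ for every $j$. Substitute $\lambda T$ for $T$ once more. By \eqref{eq:int}, all the series $\log(\psi(u_j)/u_j)$ then have valuation $\ge m-C-2\log_pn\ge k+3$. So the arc extends to $L_{n+1}$, which is generated by the $p^{k+1}$-th roots of the $u_j$. Thus $v_{n+1}(\widetilde\partial)\ge-2/n^2$.

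Finally, $\theta\partial=0$ and \eqref{eq:cauchy} give $v(\omega_i(\partial))\ge m-c$, while \eqref{eq:coarse} gives $v_{n+1}(D_i)\ge-C-k-1-3d$. Hence $v_{n+1}(\partial-\widetilde\partial)\ge0$ for large $n$.
\end{proof}

\begin{prop}\label{prop:growth}
We have $\dep(L_n/K)=rn+O(1)$.
\end{prop}
\begin{proof}
Let $U\subset\TT$ be a finite dimensional subspace containing $\partial_1,\dotsc,\partial_r$, and put $U'=U\cap\ker\theta$. We have exact sequences
\[
0\to U'_{L_n}\to U_{L_n}\to\theta'(U_{L_n})\to0.
\]
By Construction~\ref{con:theta}, $p^{n+C'}\os^r\subset\theta'(U_{L_n})\subset p^n\os^r$, with $C'$ independent of $n$ and $U$. The extension $L_{n+1}/L_n$ consists of $d$ steps of degree $p$. By Lemmas~\ref{lem:jac} and~\ref{lem:key}, each step contributes a cyclic module of length $\le2/n^2$ to $U'_{L_n}/U'_{L_{n+1}}$. So for a fixed large $n_0$, the length of $U_{L_{n_0}}/U_{L_n}$ is $rn+O(1)$, uniformly in $U$. Apply Lemma~\ref{lem:jac}.
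\end{proof}

\begin{prop}\label{prop:gauss}
Let $K'$ be the completion of $\ck(T_1,\dotsc,T_r)$ for the Gauss valuation. After replacing $K$ by some $L_m$, there is an isometric embedding $K\to K'$ for which $\dep(L_nK'/K')=rn+O(1)$.
\end{prop}
\begin{proof}
Put $a=C+2$. Take $m>a+c$ large, replace $K$ by $L_m$, and let $D_i$ be as in Lemma~\ref{lem:dual}. The map
\[
\Phi=\exp(p^aT_1D_1)\cdots\exp(p^aT_rD_r):K\to K\langle T_1,\dotsc,T_r\rangle\subset K'
\]
is an isometric ring homomorphism, and $\Phi(u_{m,j})=u_{m,j}\exp(p^aT_j)$ for $j\le r$. The upper bound follows from Proposition~\ref{prop:growth} and Lemma~\ref{lem:dep}(ii).

For the lower bound, regard $\overline K$ as a subfield of $\overline{K'}$ through an extension of $\Phi$, and take a new field $\Sp\supset\overline{K'}$. Keep the elements $u_{n,j}$. The estimate \eqref{eq:cauchy} holds for any choice of $\Sp$, with the same $c$. Let $U$ be the span of the derivations $\partial/\partial T_i$ of $K'$; they lie in $U_{K'}$. The vector $\theta'_m(\partial/\partial T_i)$ is $p^{m+a}$ times the $i$-th standard vector. Since $2m-c>m+a$, \eqref{eq:cauchy} shows that $\theta'_n(U_{K'})\supset p^{m+a}\os^r$ for every $n\ge m$. On the other hand, $\theta'_n(U_{L_nK'})\subset p^n\os^r$. Lemma~\ref{lem:jac} for $K'$ gives $\dep(L_nK'/K')\ge r(n-m-a)$.
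\end{proof}

\section{Proof of main theorem}\label{sec:Pro}
\begin{lem}\label{lem:geo}
If $K$ contains $K_0$ and has a countable dense subset, then every Lie extension $L/K$ is good.
\end{lem}
\begin{proof}
Let $r=r(L/K)$ and let $K\to K'$ be as in Proposition~\ref{prop:gauss}. By Propositions~\ref{prop:growth} and~\ref{prop:bc}, it suffices to show that $L^{(0)}=LK'$ is good over $K'$. For large $n$, the fields $L_nK'$ are the layers defined by the lattice $\Lambda\cap\mathrm{Lie}(G_{L^{(0)}/K'})$. Comparing Propositions~\ref{prop:upper} and~\ref{prop:gauss}, we get $s(L^{(0)}/K')\ge r$.

Put $M^{(j)}=K'(T_j^{p^{-\infty}})$ and $L^{(j)}=L^{(j-1)}M^{(j)}$. Let $K^{(j)}$ be the completion of $M^{(1)}\cdots M^{(j)}$, with $K^{(0)}=K'$. The field $K^{(r)}$ is perfectoid. By (C) and Lemma~\ref{lem:bdd}, $L^{(r)}K^{(r)}/K^{(r)}$ is good and has $s=0$. Each $M^{(j)}K^{(j-1)}/K^{(j-1)}$ is a Tate extension, because the powers $T_j^\alpha$ with $\alpha\in\mathbb Z[1/p]\cap[0,1)$ form an orthonormal basis. Applying Proposition~\ref{prop:asc} $r$ times, we find that $L^{(r)}/K'$ is good and $s(L^{(r)}/K')\le r$.

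Proposition~\ref{prop:desc} now gives
\[
r\le s(L^{(0)}/K')\le s(L^{(1)}/K')\le\dotsb\le s(L^{(r)}/K')\le r.
\]
All these are equalities, so every nontrivial step falls under case (ii) of that proposition. Thus goodness descends from $L^{(r)}$ to $L^{(0)}$.
\end{proof}

\begin{lem}\label{lem:ari}
If $K$ has a countable dense subset, then every Lie extension $L/K$ is good.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:ten}(ii) and Proposition~\ref{prop:bc}, we may replace $K$ by the completion of any extension of bounded depth. By Corollary~\ref{cor:dich} and Lemma~\ref{lem:geo}, we may thus assume that $\mu_{2p}\subset K$ and that $M=K(\mu_{p^\infty})$ is a Tate extension. Put $L'=LM$. By Lemma~\ref{lem:geo} and Proposition~\ref{prop:asc}, $L'/K$ is good. So we are done unless we are in case (i) of Proposition~\ref{prop:desc}. Hence assume that $G_{L'/K}=\Gamma\times\Delta$ and that $\nabla$ kills $\widehat{L'}{}^{\la}$.

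We claim that $r(L\hM/\hM)=0$. Granting this, Proposition~\ref{prop:growth} and Lemma~\ref{lem:bdd} give $s(L\hM/\hM)=0$. Then $s(L'/K)\le1$ by Proposition~\ref{prop:asc}, and $s(L/K)=0$ by Proposition~\ref{prop:desc}(i). Corollary~\ref{cor:zero} finishes the proof.

Suppose that the claim is false, and let $\theta$ be the map attached to $L\hM/\hM$. After replacing $K$ by some $L_m$, Lemma~\ref{lem:dual}(i) and \eqref{eq:cauchy} give a continuous derivation $D:\hM\to\hM$ with $\theta(D)\ne0$.

We first descend $D$ to $K$. The field $k=K\cap K_0$ is finite over $\qp$. As $M/K$ is a Tate extension, Proposition~\ref{prop:bc} applied to $K_0/k$ gives $\hM=\widehat{K_0}\hot_kK$. Choose a $k$-basis $(\epsilon_i)$ of $\widehat{K_0}$ which is orthonormal for an equivalent norm. Then $D|_K=\sum\epsilon_iD^{(i)}$ with uniformly bounded derivations $D^{(i)}:K\to K$. Extend these $\widehat{K_0}$-linearly to $\hM$. The partial sums are uniformly bounded and converge pointwise to $D$ on $\hM$, hence on its finite extensions. By \eqref{eq:grow} and \eqref{eq:cauchy}, $\theta_n\to\theta$ uniformly on bounded sets. So $\theta(D)=\sum\epsilon_i\theta(D^{(i)})$, and some $\partial=D^{(i)}$ has $\theta(\partial)\ne0$.

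Since $\partial(K)\subset K$, the extension of $\partial$ to $L\hM$ commutes with $G_{L'/K}$. The class $\sum_ju_{n,j}\otimes\xi_j\in(L_n\hM)^\times\otimes\Lambda/p^n$ corresponds to the homomorphism $h\mapsto\zeta_{p^n}\otimes p^{-n}\log h$. Hence $g\in G_{L'/K}$, acting on $\Lambda$ by the adjoint action, multiplies this class by $\chi(g)$. Apply $p^n\partial\log$. The ambiguity has valuation $\ge2n+v_n(\partial)$, which tends to infinity. In the limit,
\[
z=\sum_j\theta(\partial)_j\otimes\xi_j\in\widehat{L'}\otimes\g
\]
satisfies $gz=\chi(g)z$. So the $\theta(\partial)_j$ span a finite dimensional $\qp$-representation and are locally analytic. The central subgroup $\Delta$ acts on them through $\chi$. As $z\ne0$, this contradicts the assumption on $\nabla$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
(i) Let $W\in\Rep_{\hL}\Gamma$, and take a cocycle of positive degree with values in $W\hot\CC_n(\Gamma)$. Fix a basis of $W$ and an orthonormal basis of $\CC_n(\Gamma)$. The coefficients of the action and of the cocycle lie in the closure of a countable subfield $L^\circ\subset L$. We may assume that $L^\circ$ is $\Gamma$-stable and that $\Gamma$ acts faithfully on it. Let $K^\circ$ be the closure of $L^\circ\cap K$. Then $L^\circ K^\circ/K^\circ$ has group $\Gamma$, and it is good by Lemma~\ref{lem:ari}. Hence $W$ has a locally analytic basis, and the cocycle vanishes in $\RR^q_\Gamma(W)$.

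(ii) We use the standard de Rham argument (cf. \cite{RJRC}). Let $\g$ act on $\CC(\Gamma,W)$ through right translation. This commutes with the action of $\Gamma$ and induces the usual action on the invariants $W^{\la}$. The Chevalley--Eilenberg complex $\Hom(\wedge^\bullet\g,\CC(\Gamma,W))$ is the de Rham complex of $\Gamma$. By the Poincar\'e lemma, it is a resolution of the space of locally constant functions $\Gamma\to W$. The homotopies are bounded maps from level $n$ to level $n+1$, so it remains a resolution on continuous cochains.

Consider the double complex of continuous $\Gamma$-cochains with values in this complex. By the above and Shapiro's lemma, its cohomology is $\varinjlim_n\HH(\Gamma_n,W)$. By the vanishing in (i), its cohomology is also $\HH(\g,W^{\la})$. The $L_n$-space $\HH^q(\Gamma_n,W)$ carries a semilinear action of $\Gamma/\Gamma_n$ with invariants $\HH^q(\Gamma,W)$. By Galois descent, it equals $L_n\otimes_K\HH^q(\Gamma,W)$. This gives the isomorphism. All the complexes involved are exact functors of $W$, so it commutes with the connecting homomorphisms.

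(iii) Choose coordinates $x_i$ and operators $D_i$ as in \S\ref{sec:Gen}. The complex $\Hom(\wedge^\bullet\g,W^{\la})$ is the standard complex of the Lie algebroid $B\otimes\g=\s\oplus\bigoplus_iBD_i$, in which $\s$ is an ideal. The $D_i$ act on the finite dimensional $B$-space $E^q=\HH^q(\s,W^{\la})$. They commute there, because $\s$ acts trivially on its own cohomology. The $E_1$-page of the Hochschild--Serre spectral sequence consists of the Koszul complexes of $D_1,\dotsc,D_e$ on the $E^q$.

The operators $I$ and $\pi$ of Lemma~\ref{lem:tay}(i) for $(x_i,D_i)$ preserve the kernel of $D_j$ for $j\ne i$. Hence $D_i$ is surjective on $\bigcap_{j<i}\ker D_j$, and the Koszul complexes are exact in positive degrees. So $\HH^q(\g,W^{\la})$ is the common kernel of the $D_i$ on $E^q$. Applying the operators $\pi$ successively to a basis of $E^q$, we obtain a basis in this kernel. Since $B^{\g}=L$, we conclude that $B\otimes_L\HH^q(\g,W^{\la})=E^q$. The last assertions follow from the finite complex $\Hom_B(\wedge^\bullet\s,W^{\la})$.
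\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
If $\hL$ is perfectoid, then (C) and Lemma~\ref{lem:bdd} show that semilinear Banach representations of $G_L$ over $\ck$ have no higher cohomology. So the inflation $\HH(\Gamma,V^{G_L})\to\HH(G_K,V)$ is an isomorphism, and so is $\iota_V$.

Conversely, assume only that $\iota_V$ is surjective in degree $1$ for $V=\ck$ and $V=\ck(1)$. Then $\log\chi$ and the Kummer cocycle of every $t\in K^\times$ become coboundaries on $G_L$. Let $F$ be the completion of $L(\mu_{p^\infty})$. By Lemma~\ref{lem:cob}, both $\hL(\mu_{p^\infty})/\hL$ and $F(t^{p^{-\infty}})/F$ have bounded depth.

Let $\partial:F\to\Sp$ be a continuous derivation. By Lemma~\ref{lem:jac}, it is bounded on $F(t^{p^{-\infty}})$. So $p^{-k}\partial t/t$ is bounded as $k\to\infty$, and $\partial t=0$. Thus $\partial$ kills $K$, and hence $\partial=0$. By Lemma~\ref{lem:jac} again, every finite Galois $p$-extension of a finite extension of $F$ has depth $0$. Using Sylow subgroups and Lemma~\ref{lem:dep}(i), we see that every finite extension of $F$ has depth $0$.

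By Lemma~\ref{lem:ten}(ii), there is an integer $C$ with $\dep(E/\hL)\le C$ for all finite Galois $E/\hL$. Let $\epsilon\in E\otimes_{\hL}E$ be the idempotent of the diagonal. Lemma~\ref{lem:ten}(i) gives $p^{C+2}\epsilon\in\OO_E\otimes\OO_E$, so $p^{C+2}$ kills $\Omega_{\OO_E/\OO_{\hL}}$. The direct limit of these modules is also $p$-divisible, as every element of an algebraic closure is a $p$-th power. It is therefore zero, and $\hL$ is perfectoid by (C).
\end{proof}

\begin{rem}\label{rem:ohk}
In the situation of \eqref{eq:ohk}, the field $\widehat{K_\infty}$ is perfectoid and $\dim\Gamma=h+1$. By \cite[Theorem~1]{Hyo1}, $\HH^{h+1}(G_K,\ck(h))\ne0$. So Theorem~\ref{thm:Main}(iii) forces $\s=B\otimes\g$, that is, $B=K_\infty$. The space $D_{K_\infty}(V)$ contains $D_{\mathrm{Sen}}(V)$ and has the same dimension, so the two are equal. Thus Corollary~\ref{cor:Main} recovers \eqref{eq:ohk}.
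\end{rem}

\end{document}
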